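\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Envy Cycle Elimination in Optimal Time: A Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suksompong recently proved that the envy cycle elimination (ECE) algorithm for $n$~agents and $m$~goods admits an $O(nm)$-time implementation, and that this is optimal.
We give a simpler proof, based on a tie-breaking rule: if bundles are always passed to the lowest-numbered agent who envies them, then at most $m$ cycles are ever eliminated.
We also derive the matching lower bound from a single short argument.
\end{abstract}

\section{Introduction}

Indivisible goods cannot always be divided without envy, so much of the work on their fair allocation concerns the weaker requirement of \emph{envy-freeness up to one good (EF1)} \citep{AmanatidisAzBi23}.
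The standard way to meet this requirement under monotone utilities is the \emph{envy cycle elimination (ECE)} algorithm of \citet{LiptonMaMo04}.
It hands out the goods one at a time, always to an agent whom nobody envies.
When there is no such agent, it lets the agents on a cycle of envy trade their bundles.\footnote{The original version removes every cycle before handing out the next good. Like \citet{Suksompong26}, we use the common version in which it suffices to find an unenvied agent.}

For $n$ agents and $m$ goods, the analysis of \citet{LiptonMaMo04} allows up to $(n-1)m$ cycle eliminations and gives a running time of $O(n^3m)$.
\citet{OhPrSu21} noted that the number of utility queries can be kept to $O(nm)$.
\citet{MoritaShYa24} obtained $O(n^2m)$ time with a variant that performs one exchange per good, chosen by a shortest path computation.
Most recently, \citet{Suksompong26} achieved $O(nm)$ time and proved a matching lower bound.
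Since his analysis still allows order $nm$ eliminations, it cannot afford to search for each cycle from scratch.
His implementation therefore keeps a partial search alive on a stack, maintains invariants for this stack across eliminations, and pays for the stack operations by consuming stored envy relations.

In this note, we show that none of this is needed once the cycles are chosen suitably.
Let every bundle point to the lowest-numbered agent who envies it, and only trade along cycles of these pointers.
Each good creates at most one bundle that points to an agent numbered below its owner, while each trade removes at least one such bundle.
Hence there are at most $m$ trades, and we can simply spend $O(n)$ time on each of them.
The one device that we retain from \citet{Suksompong26} is a forward-moving pointer for each bundle, an idea also familiar from deferred acceptance \citep{GaleSh62} and from fast implementations of top trading cycles \citep{AbrahamCeMa04}.\footnote{Our rule may be contrasted with the top-trading rule of \citet{BhaskarSrVa21} for chores, in which each agent points to her favorite bundle.}
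We also reprove the lower bound, replacing the two constructions of \citet{Suksompong26} by one.

\section{Preliminaries}

We use the model of \citet{Suksompong26}.
The agents are $N=\{1,\dots,n\}$, where $n\ge 2$, and the goods are $M=\{g_1,\dots,g_m\}$, listed in a fixed order.
Agent~$i$ has a utility function $u_i:2^M\to\mathbb{R}_{\ge0}$ with $u_i(\emptyset)=0$ that is \emph{monotone}: $S\subseteq T$ implies $u_i(S)\le u_i(T)$.
A \emph{query} returns one value $u_i(S)$ and costs constant time.

An \emph{allocation} $A=(A_1,\dots,A_n)$ gives pairwise disjoint \emph{bundles} $A_i\subseteq M$ to the agents, and is \emph{complete} if every good is given out.
Agent~$j$ \emph{envies} the bundle $A_i$, and also its owner~$i$, if $u_j(A_i)>u_j(A_j)$.
The allocation is \emph{EF1} if every envied bundle $A_i$ contains, for each agent $j$ who envies it, a good~$g$ with $u_j(A_i\setminus\{g\})\le u_j(A_j)$.

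An \emph{ECE execution} starts with $n$ empty bundles and applies the following operations in any order.
\begin{itemize}
\item Add the next good to a bundle that nobody envies.
\item Eliminate an \emph{envy cycle}: take a cyclic sequence of at least two distinct agents, each of whom is envied by her successor, and let each of them pass her bundle to her successor.
\end{itemize}
A complete allocation reached in this way is an \emph{ECE allocation}; every such allocation is EF1 \citep{LiptonMaMo04}.
If $m\le n$, giving $g_i$ to agent~$i$ for each $i\le m$ yields an ECE allocation, so we assume throughout that $m>n$.

We regard a bundle as keeping its identity when it changes hands or receives a good.
Neither operation lowers any agent's utility for what she holds.
Consequently:
\begin{equation}
\text{An agent who does not envy a bundle cannot come to envy it until it receives a good.}
\tag{$*$}\label{eq:star}
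\end{equation}

\section{Algorithm}

We now prove the main theorem of \citet{Suksompong26}, together with a bound on the number of cycles.

\begin{theorem}
\label{thm:algorithm}
Under monotone utilities, an ECE allocation can be computed deterministically in $O(nm)$ time, with at most $m$ envy cycles eliminated along the way.
\end{theorem}

\begin{proof}
\underline{Description}:
Start with empty bundles, and repeat the following \emph{round} while goods remain.
\begin{enumerate}
\item For each agent~$i$, find the lowest-numbered agent $f(i)$ who envies $A_i$, if there is one.
\item If some bundle is unenvied, add the next good to the first such bundle.
\item Otherwise, follow $1,f(1),f(f(1)),\dots$ until an agent repeats.
This gives a cycle $C$ of~$f$.
Every agent $i\in C$ passes her bundle to $f(i)$.
\end{enumerate}
As nobody envies herself, $C$ is an envy cycle, so the rounds form an ECE execution.

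\medskip

\underline{Number of rounds}:
Call a bundle \emph{misplaced} if it is envied by an agent numbered below its owner.
At the start, no bundle is misplaced.
By~\eqref{eq:star}, a bundle that keeps its owner and its contents during a round cannot become misplaced.
In particular, Step~2 raises the number of misplaced bundles by at most one.

Step~3 lowers this number by at least one.
Indeed, the highest-numbered agent $i\in C$ has $f(i)<i$, so before the trade her bundle is misplaced.
After the trade, no bundle on the cycle is misplaced: nobody numbered below its new owner envied it before, and by~\eqref{eq:star} the same is true afterwards.

Step~2 is carried out at most $m$ times, and hence so is Step~3.
The algorithm therefore reaches an ECE allocation within $2m$ rounds.

\medskip

\underline{Running time}:
With bundles stored as lists and passed by reference, Steps~2 and~3 take $O(n)$ time per round.
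For Step~1, each bundle carries a pointer, which is set to~$1$ at the start and whenever the bundle receives a good.
In Step~1, we increment the pointer until it reaches an agent who envies the bundle, or exceeds~$n$.
By~\eqref{eq:star}, the agents it has passed still do not envy the bundle, so it stops at the lowest-numbered envious agent if there is one.
This costs $O(n)$ per round plus $O(1)$ per increment.
Pointers are set to~$1$ a total of $n+m$ times, and each setting is followed by at most $n$ increments of that pointer.
The overall time is thus $O(2m\cdot n+(n+m)\cdot n)=O(nm)$.
\end{proof}

As in \citet{Suksompong26}, the EF1 guarantee of ECE gives the following consequence.

\begin{corollary}
Under monotone utilities, a complete EF1 allocation can be computed deterministically in $O(nm)$ time.
\end{corollary}

His bounds on queries carry over as well.
If we store each agent's utility for each current bundle in an $n\times n$ table, then only $n$ entries change per good, so $nm$ queries suffice.
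For additive utilities, these entries can be updated by querying the new good alone.

\section{Lower Bound}

\citet{Suksompong26} shows that deterministic algorithms, even adaptive ones, need at least $nm/12$ queries when $m\ge 2n$ (his Lemma~4) and at least $nm/64$ queries when $n<m<2n$ (his Lemma~5).
We combine the count by set size from the former lemma with the threshold adversary from the latter, and obtain one proof for all $m>n$.\footnote{Our proof uses the fact that the order of the goods is fixed in the definition of an ECE allocation. His arguments do not rely on this, and his Lemma~5 extends to all complete EF1 allocations. We do not reprove these additional features.}

\begin{theorem}
\label{thm:lower-bound}
Every deterministic algorithm that computes an ECE allocation for all monotone utilities makes at least $nm/9$ queries, and hence takes $\Omega(nm)$ time, on some instance.
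\end{theorem}

\begin{proof}
We use utilities in which each $u_i(S)$ with $S\neq\emptyset$ is either \emph{low}, meaning $|S|$, or \emph{high}, meaning $|S|+1/2$.
Every agent then strictly prefers larger sets to smaller ones, so the utilities are monotone.
We may assume that the algorithm never repeats a query or asks about the empty set.
Let $t=\lfloor n/2\rfloor$.
For each set~$S$, answer the first $t-1$ queries about $S$ with the low value and all later ones with the high value.
Let $A$ be the output.

Fix an integer $r\ge1$ with $rn<m$.
We claim that at least $t(n-t)$ queries were about sets of size~$r$.
Let $B_j=A_j\cap\{g_1,\dots,g_{rn}\}$ for each $j\in N$, and let $B^*$ be the set $B_j$ for which $g_{rn+1}\in A_j$.
Make each unqueried value $u_i(S)$ with $S\ne\emptyset$ high if $S=B^*$, and low otherwise.
The algorithm outputs $A$ on this instance, so some ECE execution for this instance produces~$A$.

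In that execution, each good is added to a bundle of minimum size, since all other bundles are envied.
Hence, just before $g_{rn+1}$ is allocated, all bundles have size~$r$.
Because bundles are never split or merged, they are $B_1,\dots,B_n$ in some order, and $g_{rn+1}$ is about to be added to~$B^*$.
Thus $B^*$ is unenvied at this moment.

At most $t-1$ agents have a low value for $B^*$, so at least $n-t$ agents other than its owner have a high value for it.
Each of them must also have a high value for the bundle she holds, or else she would envy~$B^*$.
As her bundle is not $B^*$, this value was one of our answers, which means that her bundle was queried at least $t$ times.
These agents hold distinct sets of size~$r$, and the claim follows.

The sequence of queries does not depend on~$r$, so we may sum over the $\lceil m/n\rceil-1$ choices of~$r$.
Since $t(n-t)=\lfloor n^2/4\rfloor$, the number of queries is at least
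\[
\left(\left\lceil\frac mn\right\rceil-1\right)\left\lfloor\frac{n^2}{4}\right\rfloor
\ge \frac{m}{2n}\cdot\frac{2n^2}{9}=\frac{nm}{9},
\]
where we used $\lceil x\rceil-1\ge x/2$ for $x>1$ and $\lfloor n^2/4\rfloor\ge 2n^2/9$ for integers $n\ge2$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Abraham et~al.(2004)]{AbrahamCeMa04}
David~J. Abraham, Katar\'{\i}na Cechl\'arov\'a, David~F. Manlove, and Kurt Mehlhorn.
\newblock Pareto optimality in house allocation problems.
\newblock In \emph{Proceedings of the 15th International Symposium on Algorithms and Computation (ISAAC)}, pages 3--15, 2004.

\bibitem[Amanatidis et~al.(2023)]{AmanatidisAzBi23}
Georgios Amanatidis, Haris Aziz, Georgios Birmpas, Aris Filos-Ratsikas, Bo~Li, Herv\'e Moulin, Alexandros~A. Voudouris, and Xiaowei Wu.
\newblock Fair division of indivisible goods: Recent progress and open questions.
\newblock \emph{Artificial Intelligence}, 322:103965, 2023.

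\bibitem[Bhaskar et~al.(2021)]{BhaskarSrVa21}
Umang Bhaskar, A.~R. Sricharan, and Rohit Vaish.
\newblock On approximate envy-freeness for indivisible chores and mixed resources.
\newblock In \emph{Proceedings of APPROX/RANDOM}, 2021.

\bibitem[Gale and Shapley(1962)]{GaleSh62}
David Gale and Lloyd~S. Shapley.
\newblock College admissions and the stability of marriage.
\newblock \emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[Lipton et~al.(2004)]{LiptonMaMo04}
Richard~J. Lipton, Evangelos Markakis, Elchanan Mossel, and Amin Saberi.
\newblock On approximately fair allocations of indivisible goods.
\newblock In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce (EC)}, pages 125--131, 2004.

\bibitem[Morita et~al.(2024)]{MoritaShYa24}
Kohei Morita, Shinya Shiroshita, Yutaro Yamaguchi, and Yu~Yokoi.
\newblock Fast primal-dual update against local weight update in linear assignment problem and its application.
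\newblock \emph{Information Processing Letters}, 183, 2024.
\newblock arXiv:2208.11325.

\bibitem[Oh et~al.(2021)]{OhPrSu21}
Hoon Oh, Ariel~D. Procaccia, and Warut Suksompong.
\newblock Fairly allocating many goods with few queries.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 35(2):788--813, 2021.

\bibitem[Suksompong(2026)]{Suksompong26}
Warut Suksompong.
\newblock On the complexity of envy cycle elimination.
\newblock arXiv:2611.24167, 2026.

\end{thebibliography}

\end{document}
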